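\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Ab}{\mathrm{Ab}}

\title[Bowditch actions are primitive-stable: a short proof]{A short proof of the equivalence of primitive-stable and Bowditch actions on Gromov-hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schlich's theorem that an isometric action of the free group of rank two on a Gromov-hyperbolic space is a Bowditch action if and only if it is primitive-stable. The only geometric tool is the four-point inequality, so the space need not be geodesic or a visibility space. The only result quoted about the free group is Nielsen's classification of primitive conjugacy classes.
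\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F_2=\langle a,b\rangle$ be the free group of rank two and let $X$ be a Gromov-hyperbolic space. The group $\mathrm{Out}(\F_2)$ acts on the conjugacy classes of representations $\rho:\F_2\to\Isom(X)$. The search for domains of discontinuity of this action has led to two weakenings of convex-cocompactness. Both involve only the \emph{primitive} elements of $\F_2$, that is, the members of free bases. One controls how far these elements translate, and the other controls the images of their axes. This paper gives an elementary proof that the two conditions agree.

Throughout, a metric space $(X,d)$ is \emph{$\delta$-hyperbolic}, where $\delta\geq 0$, if any four points satisfy
\begin{equation}\label{four-points}
d(x,x')+d(y,y')\leq \max\{d(x,y)+d(x',y'),\ d(x,y')+d(x',y)\}+2\delta .
\end{equation}
A geodesic space with uniformly thin triangles satisfies \eqref{four-points} for some $\delta$ \cite[Proposition III.H.1.22]{BH}.

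\subsection{Bowditch representations}

For $g\in\F_2$, write $|g|$ for its word length in the basis $(a,b)$ and $\Vert g\Vert$ for its cyclically reduced length. Given $\rho$ and a basepoint $o\in X$, set
\[
[g]=d(o,\rho(g)o),\qquad
l_\rho(g)=\inf_{x\in X}d(x,\rho(g)x),\qquad
l_S(g)=\lim_{n\to\infty}\frac{[g^n]}{n}.
\]
The last two numbers are the \emph{displacement length} and the \emph{stable length} of $\rho(g)$.

\begin{Definition}
We call $\rho$ a \emph{Bowditch representation} if, for some $C\geq1$ and $D\geq0$, every primitive element $\gamma$ satisfies $l_\rho(\gamma)\geq\frac1C\Vert\gamma\Vert-D$. These representations form the set $\mathcal{BQ}(\F_2,X)$.
\end{Definition}

This is the definition of \cite{Sch22}. For $\mathrm{PSL}(2,\C)$, it is equivalent to the trace conditions studied by Bowditch \cite{Bow} and by Tan, Wong and Zhang \cite{TWZ}.

\subsection{Primitive-stable representations}

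Let $L_\gamma$ denote the axis of an element $\gamma\neq1$ in the Cayley tree of $(\F_2,\{a,b\})$. The next notion is due to Minsky \cite{Min}.

\begin{Definition}
We call $\rho$ \emph{primitive-stable} if, for some $C\geq1$ and $D\geq0$, the inequality
\begin{equation}\label{def-PS}
d(\rho(x)o,\rho(y)o)\geq\frac1C|x^{-1}y|-D
\end{equation}
holds for every primitive element $\gamma$ and all vertices $x,y$ of $L_\gamma$. These representations form the set $\mathcal{PS}(\F_2,X)$.
\end{Definition}

When $X$ is geodesic, one usually extends the orbit map $x\mapsto\rho(x)o$ along the edges by geodesic segments, and asks for its restrictions to the primitive axes to be uniform quasi-isometric embeddings. This is the same condition, because the extension is Lipschitz and every point of the tree is within $1/2$ of a vertex.

\subsection{Equivalence}

For $\mathrm{PSL}(2,\C)$, the equality $\mathcal{BQ}=\mathcal{PS}$ is due to Lee and Xu \cite{LX} and, independently, to Series \cite{Ser19,Ser20}. Their arguments rest on the trigonometry of hyperbolic $3$-space and on the trace estimates of \cite{Bow,TWZ}. Fl\'echelles \cite{Fle} carried the method of Lee and Xu to higher-dimensional real hyperbolic spaces, under an additional hypothesis on the representation.

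Schlich \cite{Sch22} established the equality for all geodesic Gromov-hyperbolic visibility spaces; see also the survey \cite{CMS}. That proof first confines the image of each primitive axis to a uniform neighborhood of a geodesic. To do so, it combines a detailed study of the subwords of primitive words, the exponential divergence of geodesics, and an induction over scales. We prove the following form of the theorem without any of these steps.

\begin{Theorem}\label{main}
Let $X$ be a $\delta$-hyperbolic metric space. For a representation $\rho:\F_2\to\Isom(X)$, the following are equivalent:
\begin{enumerate}
\item\label{c:PS} $\rho$ is primitive-stable;
\item\label{c:BQ} $\rho$ is a Bowditch representation;
\item\label{c:proper} $l_S(\gamma)>0$ for every primitive $\gamma$, and for each $R>0$ only finitely many conjugacy classes of primitive elements satisfy $l_S(\gamma)\leq R$.
\end{enumerate}
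In particular, $\mathcal{BQ}(\F_2,X)=\mathcal{PS}(\F_2,X)$.
\end{Theorem}

\begin{Remark}
Condition \eqref{c:proper} is simply what our argument uses. For geodesic visibility spaces, its equivalence with \eqref{c:BQ} was proved in \cite{Sch25}. It is also shown there that one explicit value of $R$, depending only on $\delta$, is enough. We neither use nor reprove that refinement.
\end{Remark}

\subsection{Strategy and outline}

The substance of the theorem is the implication $\eqref{c:proper}\Rightarrow\eqref{c:PS}$. Up to conjugacy and the signs of the generators, the primitive elements occur in the binary tree of bases generated from $(a,b)$ by the rules $(u,v)\mapsto(u,uv)$ and $(u,v)\mapsto(vu,v)$. We show that every infinite branch contains a pair $(u,v)$ such that \emph{all} products of $u$ and $v$ follow uniform quasi-geodesics. By K\"onig's lemma, finitely many such pairs account for all primitive elements.

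The key observation is that, in this tree, the element $(uv)^{-1}vu$ is constant, and not merely constant up to conjugacy. So $[uv]$ and $[vu]$ differ by a bounded amount. When $u$ and $v$ have large stable lengths, the four-point inequality makes one of these two numbers much larger than both $[u]$ and $[v]$, provided that $[u^{-1}v]\leq\max\{[u],[v]\}$. The other is then large as well, and this is enough to produce quasi-geodesics.

Several ideas come from earlier work. Treating all positive words in a basis far down the Farey tree at once, and exploiting the commutator to do so, goes back to \cite{LX} (see also \cite{Ser20}), where the commutator controls the shape of a right-angled hexagon. Comparing $uv$ with $u^{-1}v$ is Bowditch's device \cite{Bow}, and a coarse version for stable lengths appears in \cite{Sch25}. Lemma \ref{long-powers} below plays the role of \cite[Lemma 3.1]{Sch22}. Our contribution is to measure everything at one basepoint, which reduces the main geometric step to the few lines of Lemma \ref{almost-commuting}. No axes in $X$, boundary points or Morse lemma are needed.

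Section \ref{sec:words} describes the tree of bases, and Section \ref{sec:geometry} draws two consequences from the four-point inequality. Section \ref{sec:easy} proves $\eqref{c:PS}\Rightarrow\eqref{c:BQ}\Rightarrow\eqref{c:proper}$, and Section \ref{sec:main} proves $\eqref{c:proper}\Rightarrow\eqref{c:PS}$.

\section{Standard pairs in the free group of rank two}\label{sec:words}

A \emph{positive word} is a non-empty word in the letters $a$ and $b$, without inverses. Positive words are cyclically reduced, and they multiply without cancellation. A \emph{subword} is a string of consecutive letters. The following definition is classical in the theory of Sturmian words \cite[Chapter 2]{Lot}.

\begin{Definition}
The \emph{standard pairs} are the vertices of the binary tree with root $(a,b)$ in which the children of $(u,v)$ are
\[
(u,uv)\qquad\text{and}\qquad(vu,v).
\]
A \emph{standard word} is an entry of a standard pair.
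\end{Definition}

\begin{Lemma}\label{standard}
Every standard pair $(u,v)$ is a basis of $\F_2$ made of positive words, and
\[
(uv)^{-1}vu=(ab)^{-1}ba .
\]
If $(u,v)$ is a child of $(u',v')$, then $u^{-1}v$ equals $v'$ or $u'^{-1}$.
\end{Lemma}

\begin{proof}
Both rules preserve bases and positivity. They replace the two products $uv$ and $vu$ by $u\cdot uv$ and $u\cdot vu$, or by $v\cdot uv$ and $v\cdot vu$. Hence they leave $(uv)^{-1}vu$ unchanged. Finally, $u'^{-1}(u'v')=v'$ and $(v'u')^{-1}v'=u'^{-1}$.
\end{proof}

Let $\Ab:\F_2\to\Z^2$ be the abelianization map. We use Nielsen's theorem that \emph{two primitive elements of $\F_2$ with the same image under $\Ab$ are conjugate} (\cite{Nie}; see also \cite{OZ}).

\begin{Lemma}\label{nielsen}
Every primitive element is conjugate to a standard word built on one of the four bases $(a^{\pm1},b^{\pm1})$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be primitive. After choosing the signs of the generators, we have $\Ab(\gamma)=p\,\Ab(u)+q\,\Ab(v)$ with $(u,v)=(a,b)$ and $p,q\geq0$ coprime. If $p\geq q>0$, pass to the child $(u,uv)$, for which the coefficients are $(p-q,q)$. If $q>p>0$, pass to $(vu,v)$, for which they are $(p,q-p)$. This is Euclid's algorithm, and it ends with coefficients $(1,0)$ or $(0,1)$. So some standard word has the same image as $\gamma$, and Nielsen's theorem applies.
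\end{proof}

The four bases define the same Cayley tree and the same word length.

\section{A criterion for uniform quasi-geodesicity}\label{sec:geometry}

Fix a $\delta$-hyperbolic space $X$, a representation $\rho$ and a basepoint $o$, and let $C'=\max\{[a],[b]\}$. Since $d(\rho(g)o,\rho(h)o)=[g^{-1}h]$, the triangle inequality gives
\[
[g^{-1}]=[g],\qquad [gh]\leq[g]+[h],\qquad \bigl|[g]-[h]\bigr|\leq[g^{-1}h],\qquad [g]\leq C'|g| .
\]
It also shows that the limit defining $l_S$ exists, does not depend on $o$ and is invariant under conjugation. Moreover, $l_S(g^n)=n\,l_S(g)$ for $n\geq1$, and $l_S(g)\leq l_\rho(g)\leq[g]$.

For $h,s,t\in\F_2$, apply \eqref{four-points} to the points $x=\rho(h)o$, $x'=o$, $y=\rho(s^{-1})o$ and $y'=\rho(t)o$. This gives
\begin{equation}\label{H}
[h]+[st]\leq\max\bigl\{[sh]+[t],\ [t^{-1}h]+[s]\bigr\}+2\delta .
\end{equation}
Hyperbolicity enters the paper only through this inequality. The two lemmas of this section are forms of well-known facts (compare \cite[Chapter 9]{CDP} for the first and \cite{Del} for the second), and we prove both.

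\subsection{Elements of large stable length}

\begin{Lemma}\label{convexity}
Let $g,h\in\F_2$ with $l_S(g)>2\delta$. Then
\begin{align}
[g^2]&\geq[g]+l_S(g)-2\delta,\label{square}\\
\max\{[gh],[g^{-1}h]\}&\geq[h]+l_S(g)-4\delta.\label{push}
\end{align}
\end{Lemma}

\begin{proof}
Put $d_n=[g^n]$. For $n\geq1$, inequality \eqref{H} for the triple $(g^{n+1},g^{-1},g^2)$ reads
\[
d_{n+1}+d_1\leq\max\{d_n+d_2,\ d_{n-1}+d_1\}+2\delta .
\]
Hence $d_{n+1}\leq\max\{d_n,d_{n-1}\}+c$, where $c=\max\{d_2-d_1,0\}+2\delta$. By induction $d_n\leq d_1+nc$, so $l_S(g)\leq c$. As $l_S(g)>2\delta$, we must have $c=d_2-d_1+2\delta$, and \eqref{square} follows.

Inequality \eqref{H} with $s=t=g$ gives $\max\{[gh],[g^{-1}h]\}\geq[h]+[g^2]-[g]-2\delta$. Together with \eqref{square}, this is \eqref{push}.
\end{proof}

\subsection{Stable sets of words}

\begin{Definition}
A finite non-empty set $S$ of positive words is \emph{stable} if there are $C\geq1$ and $D\geq0$ such that $[w]\geq\frac1C|w|-D$ whenever $w$ is a subword of a product of elements of $S$. A standard pair $(u,v)$ is \emph{stable} if the set $\{u,v\}$ is.
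\end{Definition}

\begin{Lemma}\label{chain}
Let $S$ be a finite non-empty set of positive words. Suppose that
\begin{equation}\label{gain}
[st]\geq\max\{[s],[t]\}+2\delta+1\qquad\text{for all }s,t\in S,
\end{equation}
including $s=t$. Then $S$ is stable.
\end{Lemma}

\begin{proof}
Let $s_1,s_2,\ldots\in S$, and put $h_0=1$ and $h_i=s_i\cdots s_1$. We claim that $[h_{i+1}]\geq[h_i]+1$ for all $i\geq0$. For $i=0$, this follows from $2[s_1]\geq[s_1^2]\geq[s_1]+1$. For $i\geq1$, inequality \eqref{H} for the triple $(h_i,s_{i+1},s_i)$, combined with \eqref{gain}, gives
\[
\max\{[h_{i+1}],[h_{i-1}]\}\geq[h_i]+1 .
\]
By induction $[h_{i-1}]<[h_i]$, so the maximum is $[h_{i+1}]$ and the claim holds. Thus any product $h$ of $n$ elements of $S$ satisfies $[h]\geq n$.

Let $M=\max_{s\in S}|s|$. A subword of a product of elements of $S$ has the form $w=phq$, where $|p|,|q|\leq M$ and $h$ is a product of $n\geq0$ elements of $S$. Then $|w|\leq(n+2)M$, and therefore
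\[
[w]\geq n-2C'M\geq\frac1M|w|-2-2C'M.\qedhere
\]
\end{proof}

\section{First properties of Bowditch and primitive-stable representations}\label{sec:easy}

The two easy implications of Theorem \ref{main} are proved as in \cite[Section 4]{Sch22}. We include the arguments.

\begin{Lemma}\label{easy1}
A primitive-stable representation is a Bowditch representation.
\end{Lemma}

\begin{proof}
Let $\gamma$ be primitive and let $x$ be a vertex of $L_\gamma$. The vertex $\gamma^nx$ lies on $L_\gamma$, at distance $n\Vert\gamma\Vert$ from $x$. So \eqref{def-PS} gives $[x^{-1}\gamma^nx]\geq\frac nC\Vert\gamma\Vert-D$. Dividing by $n$ and letting $n\to\infty$, we find $l_\rho(\gamma)\geq l_S(\gamma)\geq\frac1C\Vert\gamma\Vert$.
\end{proof}

\begin{Lemma}\label{easy2}
If $\rho$ is a Bowditch representation with constants $C$ and $D$, then $l_S(\gamma)\geq\frac1C\Vert\gamma\Vert$ for every primitive $\gamma$. In particular, $\rho$ satisfies condition \eqref{c:proper} of Theorem \ref{main}.
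\end{Lemma}

\begin{proof}
By Lemma \ref{nielsen}, we may assume that $\gamma$ is one entry of a standard pair. Let $\beta$ be the other entry. The word $\gamma^n\beta$ is primitive and positive, so
\[
\frac nC\Vert\gamma\Vert-D\leq l_\rho(\gamma^n\beta)\leq[\gamma^n]+[\beta].
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{From the growth of stable lengths to primitive-stability}\label{sec:main}

From now on, $\rho$ satisfies condition \eqref{c:proper} of Theorem \ref{main}. Positive words of different lengths are not conjugate, so
\begin{equation}\label{proper}
l_S(w)\to\infty\quad\text{as }|w|\to\infty,\text{ among the primitive positive words }w.
\end{equation}
A branch of the tree of standard pairs either uses both rules infinitely often, or eventually uses only one. We need one lemma for each kind of branch.

\subsection{Pairs of two long words}

Set $\kappa=[(ab)^{-1}ba]$. By Lemma \ref{standard}, every standard pair $(u,v)$ satisfies
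\begin{equation}\label{commute}
\bigl|[uv]-[vu]\bigr|\leq\kappa .
\end{equation}

\begin{Lemma}\label{almost-commuting}
Let $(u,v)$ be a standard pair such that
\[
\min\{l_S(u),l_S(v)\}\geq\kappa+6\delta+1\qquad\text{and}\qquad[u^{-1}v]\leq\max\{[u],[v]\}.
\]
Then $(u,v)$ is stable.
\end{Lemma}

\begin{proof}
We check \eqref{gain} for $S=\{u,v\}$. For $s=t$, it follows from \eqref{square}. The two assumed inequalities and \eqref{commute} are symmetric in $u$ and $v$, so we may suppose that $[u]\leq[v]$. By \eqref{push},
\[
\max\{[uv],[u^{-1}v]\}\geq[v]+\kappa+2\delta+1 .
\]
Since $[u^{-1}v]\leq[v]$, the maximum is $[uv]$. By \eqref{commute}, both $[uv]$ and $[vu]$ are then at least $[v]+2\delta+1$. Lemma \ref{chain} concludes the proof.
\end{proof}

\subsection{Pairs containing a high power}

\begin{Lemma}\label{long-powers}
Let $\{u,v\}$ be a basis of $\F_2$ made of positive words. Then $\{u,u^nv\}$ is stable for all large $n$.
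\end{Lemma}

\begin{proof}
Let $E=\max\{[u],[v]\}$, and consider the set
\[
S=\{u^N,\ u^{N+1},\ u^Nv\}.
\]
The stable lengths of its three elements tend to infinity with $N$: for the first two because $l_S(u)>0$, and for the third by \eqref{proper}. Fix $N\geq1$ such that all three are at least $4E+4\delta+1$.

For $s,t\in S$ we have $[s^{-1}t]\leq2E$, since the common prefix $u^N$ cancels. Hence $[t]\leq[s]+2E$ and $[st]\geq[s^2]-2E$. By \eqref{square},
\[
[st]\geq[s]+l_S(s)-2\delta-2E\geq[s]+2E+2\delta+1\geq\max\{[s],[t]\}+2\delta+1 .
\]
So $S$ is stable, by Lemma \ref{chain}.

If $m\geq N^2$, write $m-N=qN+r$ with $0\leq r<N$. Then $q\geq N-1\geq r$, and
\[
u^mv=(u^N)^{q-r}\,(u^{N+1})^r\,(u^Nv)
\]
is a product of elements of $S$. Now let $n\geq N^2$. Any product of copies of $u$ and $u^nv$ becomes a product of words $u^mv$ with $m\geq n$ once we append $u^nv$ to it. It is therefore a subword of a product of elements of $S$. Thus $\{u,u^nv\}$ is stable.
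\end{proof}

\subsection{Conclusion}

\begin{Proposition}\label{finite}
All but finitely many standard pairs are stable.
\end{Proposition}

\begin{proof}
The children of a stable pair are stable, since their entries are products of its entries. So all ancestors of an unstable pair are unstable. If there were infinitely many unstable pairs, K\"onig's lemma would give an infinite branch $(u_n,v_n)_{n\geq0}$ consisting of unstable pairs.

Suppose that this branch eventually uses only one rule. Then, for some standard pair $(u,v)$, it contains either all the pairs $(u,u^kv)$ or all the pairs $(v^ku,v)$, $k\geq0$. This contradicts Lemma \ref{long-powers}.

So both rules are used infinitely often, and both $|u_n|$ and $|v_n|$ tend to infinity. By \eqref{proper}, so do $l_S(u_n)$ and $l_S(v_n)$, and hence so does $m_n=\max\{[u_n],[v_n]\}$. In particular, $m_{n-1}\leq m_n$ for infinitely many $n$. For these $n$, the last assertion of Lemma \ref{standard} gives
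\[
[u_n^{-1}v_n]\leq m_{n-1}\leq m_n .
\]
For a large such $n$, the pair $(u_n,v_n)$ is stable by Lemma \ref{almost-commuting}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemmas \ref{easy1} and \ref{easy2}, it remains to deduce primitive-stability from condition \eqref{c:proper}. By Proposition \ref{finite}, there is an integer $k$ such that the $2^k$ standard pairs of depth $k$ are all stable. Choose constants $C$ and $D$ that work for all of them.

Let $\gamma$ be a standard word. Each entry of a pair survives in one of its children, so $\gamma$ is an entry of some pair of depth at least $k$. It is therefore a product of entries of a single pair of depth $k$. The axis $L_\gamma$ spells the word $\cdots\gamma\gamma\gamma\cdots$. So if $x$ and $y$ are vertices of $L_\gamma$, in this order, then $w=x^{-1}y$ is a subword of a positive power of $\gamma$, and
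\[
d(\rho(x)o,\rho(y)o)=[w]\geq\frac1C|x^{-1}y|-D .
\]
Since $L_{g\gamma g^{-1}}=gL_\gamma$, the same inequality holds on the axis of every conjugate of $\gamma$.

Condition \eqref{c:proper} does not involve the choice of a basis, so this argument applies to each of the four bases $(a^{\pm1},b^{\pm1})$. Take the largest of the resulting constants. By Lemma \ref{nielsen}, inequality \eqref{def-PS} then holds on the axis of every primitive element.
\end{proof}

\begin{thebibliography}{TWZ08}

\bibitem[Bow98]{Bow}
B.~H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. \textbf{77} (1998), 697--736.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CMS26]{CMS}
D.~Chasteen-Boyd, S.~Maloni and S.~Schlich, \emph{Dynamics and geometry of character varieties for surface groups}, arXiv:2607.06473 (2026).

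\bibitem[CDP90]{CDP}
M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[Del96]{Del}
T.~Delzant, \emph{Sous-groupes distingu\'es et quotients des groupes hyperboliques}, Duke Math. J. \textbf{83} (1996), 661--682.

\bibitem[Fl\'e25]{Fle}
B.~Fl\'echelles, \emph{Primitive stability and the $Q$-conditions for the rank two free group in hyperbolic $d$-space}, arXiv:2507.09771 (2025).

\bibitem[LX20]{LX}
J.~Lee and B.~Xu, \emph{Bowditch's Q-conditions and Minsky's primitive stability}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1265--1305.

\bibitem[Lot02]{Lot}
M.~Lothaire, \emph{Algebraic combinatorics on words}, Cambridge University Press, 2002.

\bibitem[Min13]{Min}
Y.~N. Minsky, \emph{On dynamics of $\mathrm{Out}(F_n)$ on $\mathrm{PSL}_2(\C)$ characters}, Israel J. Math. \textbf{193} (2013), 47--70.

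\bibitem[Nie17]{Nie}
J.~Nielsen, \emph{Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden}, Math. Ann. \textbf{78} (1917), 385--397.

\bibitem[OZ81]{OZ}
R.~P. Osborne and H.~Zieschang, \emph{Primitives in the free group on two generators}, Invent. Math. \textbf{63} (1981), 17--24.

\bibitem[Sch22]{Sch22}
S.~Schlich, \emph{Equivalence of primitive-stable and Bowditch actions of the free group of rank two on Gromov-hyperbolic spaces}, arXiv preprint (2022).

\bibitem[Sch25]{Sch25}
S.~Schlich, \emph{Bowditch representations in Gromov-hyperbolic spaces: characterizations, dynamics of $\mathrm{Out}(\F_2)$ and recognition}, arXiv:2511.10551 (2025).

\bibitem[Ser19]{Ser19}
C.~Series, \emph{Primitive stability and Bowditch's BQ-condition are equivalent}, arXiv:1901.01396 (2019).

\bibitem[Ser20]{Ser20}
C.~Series, \emph{Primitive stability and the Bowditch conditions revisited}, arXiv:2006.10403 (2020).

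\bibitem[TWZ08]{TWZ}
S.~P. Tan, Y.~L. Wong and Y.~Zhang, \emph{Generalized Markoff maps and McShane's identity}, Adv. Math. \textbf{217} (2008), 761--813.

\end{thebibliography}

\end{document}
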